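\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{wilson}{Wilson's theorem}
\newtheorem*{main}{Main theorem}
\newtheorem{lemma}{Lemma}

\title[Pairwise balanced designs of large dimension]{A short proof of the Dukes--Ling theorem on\\ pairwise balanced designs of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dukes and Ling proved that, for every set $K$ of block sizes and every $d$, there is a pairwise balanced design $\mathrm{PBD}(v,K)$ of dimension at least $d$ for all sufficiently large admissible $v$. We give a short proof. The design comes from a single product of an affine space with a design having a line of prescribed size. The only result of design theory that we assume is Wilson's existence theorem, which is the case $d=1$.
\end{abstract}

\maketitle

\section{Introduction}

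A \emph{linear space} is a finite set of at least two points with a family of subsets of size at least two, called \emph{lines}, such that any two distinct points lie on exactly one line. Its \emph{order} is its number of points. It is a \emph{$K$-space} if every line size belongs to $K$; not every size in $K$ need occur. Thus a $K$-space of order $v$ is a $\mathrm{PBD}(v,K)$.

A \emph{subspace} is a set of points that contains the line through any two of its points. The empty set and the lines are examples. A space has \emph{dimension at least $d$} if every set of at most $d$ points lies in a proper subspace.

For a nonempty, possibly infinite, set $K\subseteq\{2,3,\dots\}$, put
\[
\alpha(K)=\gcd\{k-1:k\in K\},\qquad \beta(K)=\gcd\{k(k-1):k\in K\}.
\]
Call $v$ \emph{$K$-admissible} if $\alpha(K)\mid v-1$ and $\beta(K)\mid v(v-1)$. These conditions are necessary for a $K$-space of order $v$ to exist.

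\begin{wilson}[\cite{W2,W3}]
For every $K$, every sufficiently large $K$-admissible integer is the order of a $K$-space.
\end{wilson}

We give a new proof of the following result.

\begin{main}[Dukes and Ling \cite{DL}]
For every $K$ and every $d\ge1$, every sufficiently large $K$-admissible integer is the order of a $K$-space of dimension at least $d$.
\end{main}

Wilson's theorem is the case $d=1$, in which the condition on dimension is vacuous. The earlier proofs take it as given, and so do we.

\subsection*{Previous proofs}
Besides Wilson's theorem, Dukes and Ling use the Chowla--Erd\H{o}s--Straus theorem on transversal designs \cite{CES} and Liu's asymptotic existence theorem for group divisible designs \cite{Liu}. They inflate an affine space, break up its blocks, truncate a group, inflate again, and finally add a point and fill the groups. They track an auxiliary ``strong dimension'' through these five steps, and then show that the resulting intervals of orders overlap.

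Benson and Dukes \cite{BD} prove the stronger statement that the subspaces generated by $d$ points can have size bounded independently of $v$. Their proof also inflates an affine space twice. It uses two asymptotic existence theorems for group divisible designs and constructs non-uniform ingredient designs from them. We do not reprove their stronger statement.

For $K=\{k\}$, the main theorem could also be obtained from an argument that Kantor \cite[Proposition~6.2]{Ka}, following Cameron, gave for a problem on automorphism groups. That argument uses the same product as ours. However, it needs the Chowla--Erd\H{o}s--Straus theorem, the Dukes--Lamken--Ling theorem on large subdesigns \cite{DLL}, and overlapping intervals.

\subsection*{What is new}
Our contribution is a direct deduction of the main theorem, for all $K$ and $d$, from Wilson's theorem alone. It uses no other asymptotic existence theorem, no truncation, no strong dimension and no overlapping intervals.

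We write $v=h+q^dn$, where $h$ comes from a fixed finite set, and glue $q^d$ copies of a space of order $h+n$ along a common line of size $h$. For finitely many $h$ to suffice, the divisibility condition on $n$ should not depend on $h$. The key step, Lemma~\ref{line}, achieves this by applying Wilson's theorem to two line sizes, either of which forces a line of size $h$.

The use of an affine space to guarantee dimension comes from \cite{DL}, and treating a residue class by means of one example in it goes back to Wilson \cite{W2}. Lemma~\ref{product} is the classical singular direct product of Moore \cite{Mo} and Ray-Chaudhuri (see \cite[Section~4]{Ka}), written out with MacNeish's transversal designs \cite{Mac}. The statement of Lemma~\ref{line} is a special case of \cite[Theorem~3.1]{DvB}, whose proof uses resolvable designs and incomplete group divisible designs. Both lemmas are proved in full below.

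\section{The proof}

We use two simple remarks.

\smallskip
\noindent\textbf{(A)} For any set $L$ of line sizes, $\alpha(L)$ divides $\beta(L)$, so $L$-admissibility depends only on the residue modulo $\beta(L)$. The number $1$ and the members of $L$ are $L$-admissible. A prime not dividing $\beta(L)$ has infinitely many powers congruent to $1$ modulo $\beta(L)$. So, by Wilson's theorem, there are $L$-spaces whose orders are arbitrarily large prime powers congruent to $1$ modulo $\beta(L)$.

\smallskip
\noindent\textbf{(B)} Replacing a line by the lines of a linear space on the points of that line gives another linear space. Every subspace remains a subspace, since the new line through two points is contained in the old one.

\begin{lemma}\label{product}
Let $A$ be a $\{q\}$-space. Let $W$ be an $L$-space with a proper, possibly empty, subspace $H$, and put $R=W\setminus H$. Suppose that $|R|$ is a product of prime powers, each at least $q$. Then the disjoint union $H\cup(A\times R)$ carries an $(L\cup\{q\})$-space which contains a copy of $W$, and in which $H\cup(F\times R)$ is a subspace for every subspace $F$ of $A$.
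\end{lemma}

\begin{proof}
Identify $R$ with a product of finite fields, each of order at least $q$. Choose $t_1,\dots,t_q\in R$ that are pairwise distinct in every coordinate, so that $t_i-t_j$ is invertible for $i\ne j$. Take the following lines.
\begin{enumerate}
\item[(i)] For each $x\in A$, copy the lines of $W$ onto $W_x=H\cup(\{x\}\times R)$, by fixing $H$ pointwise and sending $r\in R$ to $(x,r)$. The lines inside $H$ are common to all copies and are taken once.
\item[(ii)] For each line $\{x_1,\dots,x_q\}$ of $A$, listed in one fixed order, and all $a,b\in R$, take the line $\{(x_i,\,a+bt_i):1\le i\le q\}$.
\end{enumerate}
A line of type (ii) meets each $W_x$ at most once, and distinct copies $W_x$ meet exactly in their common subspace $H$. Hence two points of $W_x$ lie on exactly one line. This line is inside $W_x$, and is inside $H$ if both points are.

Any other pair has the form $(x_i,r),(x_j,s)$ with $i\neq j$, for a unique line $\{x_1,\dots,x_q\}$ of $A$, and is on no line of type (i). The equations $a+bt_i=r$ and $a+bt_j=s$ have a unique solution $(a,b)$. So this pair also lies on exactly one line, which is inside $\{x_1,\dots,x_q\}\times R$.

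If $F$ is a subspace of $A$ and both points are in $H\cup(F\times R)$, then in each case so is their line.
\end{proof}

\begin{lemma}\label{line}
Fix $q,h\ge2$. For every sufficiently large multiple $n$ of $q(q-1)$, there is a $\{q,h\}$-space of order $h+n$ that has a line of size $h$.
\end{lemma}

\begin{proof}
By (A), there is an $\{h\}$-space whose order is a prime power $m\ge q$ with $m\equiv1\pmod{h(h-1)}$. Apply Lemma~\ref{product} to it, with $H=\emptyset$ and with $A$ a single line of size $q$. This gives a $\{q,h\}$-space $T$ of order $qm$ that has a line of size $h$. Since $qm\equiv q\pmod{h(h-1)}$, we have
\[
\beta(\{h,qm\})=\gcd\bigl(h(h-1),\,qm(qm-1)\bigr)=\gcd\bigl(h(h-1),\,q(q-1)\bigr),
\]
which divides $n$. So $h+n$ is $\{h,qm\}$-admissible by (A), and for large $n$ Wilson's theorem gives an $\{h,qm\}$-space of order $h+n$.

Replace each of its lines of size $qm$ by a copy of $T$. The result is a $\{q,h\}$-space. It has a line of size $h$, because every original line either had size $h$ or now contains a line of that size.
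\end{proof}

\begin{proof}[Proof of the main theorem]
By (A), fix a prime power $q$ that is the order of a $K$-space, and put $N=(q!)^q$. Every positive multiple of $N$ is divisible by $q(q-1)$. It is also a product of prime powers that are each at least $q$, since every prime less than $q$ occurs in it with exponent at least $q$.

In each residue class modulo $q^dN$ that contains the order of some $K$-space, fix one such order as a representative. Let $v$ be $K$-admissible and large. By Wilson's theorem $v$ is the order of a $K$-space, so its class has a representative $h$. Thus
\[
v=h+q^dn\qquad\text{with } N\mid n.
\]
There are only finitely many representatives. So once $v$ exceeds a bound depending only on $K$ and $d$, the integer $n$ is positive and large enough for Lemma~\ref{line}. We obtain a $\{q,h\}$-space $W$ of order $h+n$ with a line $H$ of size $h$. Put $R=W\setminus H$, so that $|R|=n$.

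Let $A$ be the $\{q\}$-space formed by the points and affine lines of $\mathbb F_q^{\,d}$. Lemma~\ref{product} gives a $\{q,h\}$-space on $H\cup(A\times R)$, of order $h+q^dn=v$. Take any set of at most $d$ of its points. Those outside $H$ project to at most $d$ points of $\mathbb F_q^{\,d}$, which lie in an affine hyperplane $F$. The whole set therefore lies in the proper subspace $H\cup(F\times R)$. Hence this space has dimension at least $d$.

Finally, $q$ and $h$ are both orders of $K$-spaces, so we may replace every line by a $K$-space. By (B), the result is a $K$-space of order $v$ and dimension at least $d$.
\end{proof}

\end{document}
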